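\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand\kk{\Bbbk}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\W{{\mathrm W}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cY{{\mathcal Y}}
\newcommand\xa{{\mathtt a}}
\newcommand\xb{{\mathtt b}}
\newcommand\xo{{\mathtt 0}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\ov{\overline}
\newcommand\ul{\underline}
\newcommand\wt{\widetilde}
\newcommand\CH{{\mathrm{CH}}}
\newcommand\CW{{\widetilde{\mathrm{CH}}}{}}
\DeclareMathOperator{\OG}{OG}
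\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A quadratic Giambelli formula]
{A quadratic Giambelli formula for even orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Grassmannian of non-maximal isotropic subspaces in a split
quadratic space of even dimension. We lift the Giambelli formula of
Buch, Kresch, and Tamvakis from the Chow ring of $X$ to its Chow--Witt
ring. The result holds for every twist and for every Schubert class
that admits a lift, and it is again expressed by raising operators.
We also show that the Witt cohomology of $X$ is free, and find a basis
consisting of polynomials in special classes. Over the real numbers,
this gives a Giambelli formula for the integral cohomology of $X(\R)$
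modulo torsion, and shows that all torsion has order two.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\kk$ be a perfect field of characteristic not $2$, and let $V$ be
a vector space over $\kk$ with basis $v_1,\dots,v_{2n}$ and symmetric
form $(v_i,v_j)=\delta_{i+j,2n+1}$. Fix $0<m<n$, put $k=n-m$, and let
$X=\OG(m,2n)$ be the variety of isotropic $m$-planes in $V$. Buch,
Kresch, and Tamvakis \cite[Thm.\ 2]{BKT} proved the Giambelli formula
\begin{equation}\label{bkt}
\tau_\la=2^{-\ell_k(\la)}R^\la\star c_\la ,
\end{equation}
which writes each Schubert class in $\CH^*(X)$ as a polynomial in
special classes. (This ring does not depend on $\kk$, and our $n$ is
their $n+1$.) In this paper we lift (\ref{bkt}) to the {\em Chow--Witt
ring} of $X$. Intersection numbers in this ring are quadratic forms.
Their ranks are the classical intersection numbers, and for $\kk=\R$
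their signatures are signed counts of real points.

Formula (\ref{bkt}) has been extended to equivariant cohomology
\cite{T}, to degeneracy loci \cite{AF}, and to $K$-theory \cite{A}.
These are oriented theories, which do not record quadratic information.
For type A Grassmannians, Schubert calculus in the Chow--Witt ring is
due to Wendt \cite{W1,W2}, and it is governed by the even Young
diagrams of Balmer and Calm\`es \cite{BC}. Type A flag varieties are
treated in \cite{HMW}. In the orthogonal case, the closest results
known to us concern split quadrics \cite{HWXZ}, the Witt groups of
maximal orthogonal Grassmannians \cite{HMX}, and the Witt rings of flag
varieties over the complex numbers \cite{He}.

We index Schubert varieties by {\em words} $w=w_1\cdots w_n$ in the
letters $\xa,\xo,\xb$ with exactly $k$ zeros. The index set of $w$ is
\[
P=\{P_1<\dots<P_m\}=\{i\mid w_i=\xa\}\cup\{2n+1-i\mid w_i=\xb\}.
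\]
Let $F_i=\langle v_1,\dots,v_i\rangle$, and let $X_w$ be the closure of
the orbit of $\langle v_i\mid i\in P\rangle$ under the Borel subgroup
fixing $F_\bullet$. The partition $\la$ that labels $X_w$ in \cite{BKT}
has a part $n+k-i$ for each $\xa$ in position $i$, and for each $\xb$ a
part equal to the number of zeros to its left. We have
$\codim X_w=|\la|$. The involution $\iota$ that exchanges $v_n$ and
$v_{n+1}$ acts on words by exchanging $\xa$ and $\xb$ in the last
position.

For a line bundle $M$ on $X$, the Chow--Witt group $\CW^d(X,M)$ maps to
$\CH^d(X)$ and to the {\em Witt cohomology} group
$\W^d(X,M)=H^d(X,\mathbf W(M))$. These groups depend only on the class
of $M$ modulo squares, called the {\em twist}. Let $S$ and $Q$ be the
tautological subbundle and quotient bundle on $X$.

\begin{thm}\label{structure}
For every $M$, the $\W(\kk)$-module $\W^*(X,M)$ is free. It vanishes
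unless $M$ is $\cO$ or $\det S$ modulo squares. The map
\[
\CW^d(X,M)\longrightarrow \CH^d(X)\times\W^d(X,M)
\]
is injective for every $d$.
\end{thm}

We may therefore write Chow--Witt classes as pairs. Call $X_w$
{\em $M$-orientable} if $\omega_{X_w}\otimes\omega_X^{-1}\otimes M$ is a
square on its smooth locus. We will see that this happens exactly when
$\tau_\la$ lifts to $\CW^{|\la|}(X,M)$. A choice of orientation then
gives a fundamental class $\wt\tau_w$, and changing the orientation
multiplies $\wt\tau_w$ by a form $\langle u\rangle$ with
$u\in\kk^\times$.

We next define the special classes, using Euler classes $e(\cdot)$ and
Pontryagin classes $p_j(\cdot)$ in Witt cohomology (see
\S\ref{witt}). Put $F=F_n$, and let $\pi_s:Y_s\to X$ be the projection
from the smooth variety
\[
Y_s=\{(A,\Sigma)\in\Gr(s,F)\times X\mid A\subset\Sigma\}.
\]
Let $\jmath:\OG(m-1,2n-2)\to X$ be the inclusion of the locus where
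$v_1\in\Sigma$. Set $p_j=p_j(Q)$, $e=e(S)$, $\kappa=\jmath_*1$, and
\begin{align*}
\xi_d&=\pi_{2*}\bigl(e(A)^{2d-1-k}\bigr) &&\text{for $2d>k$},\\
\theta_d&=\pi_{2*}\bigl(e(A)^{2d-k}\,e(S/A)\bigr)
 &&\text{for $2d\geq k$, if $m$ is even},\\
\sigma&=\pi_{1*}1 &&\text{if $k$ is even},\\
\sigma&=\pi_{1*}\,e(S/A) &&\text{if $k$ and $m$ are odd}.
\end{align*}
One orientation is used for all the $\xi_d$, and one for all the
$\theta_d$. The classes $p_j$ and $\xi_d$ are untwisted, of degrees
$4j$ and $4d-1$. The classes $e$ and $\theta_d$ are twisted by
$\det S$, the class $\sigma$ is twisted exactly when $k$ is even, and
$\jmath_*$ changes the twist by $\det S$. If $2d>k$, then $\theta_d$
agrees with $e\,\xi_d$ up to a unit.

In the table below, $D$ stands for any concatenation of the words
$\xa\xa$, $\xo\xo$, $\xb\xb$, and $C$ for any concatenation of
$\xa\xa$, $\xb\xb$; both may be empty. We write $U_j$ for any word
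\[
(\xa\xa)^{i_1}\,\xo\,(\xb\xb)^{i_2}\,\xo\,(\xa\xa)^{i_3}\,\xo\,
(\xb\xb)^{i_4}\,\xo\cdots\xo \qquad (i_1,\dots,i_j\geq0)
\]
with $j$ zeros, so that $U_0$ is empty. Factors in brackets are
optional. A word that does not end in $\xb$ is called {\em even} if it
has one of the following forms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{clll}
 & w & \text{condition} & \gamma_w\\ \hline
\mathrm{I} & D\,\ul\xa,\quad \ul\xb\,D\,\ul\xa,\quad \xo\,D\,\ul\xa
 & & \sigma\\
\mathrm{II} & [\ul\xb]\,[\xb C\xb]\,\xo\,U_{k-1}\,[\xa C\xa]
 & \xa C\xa\text{ only if $k$ is odd} & 1\\
\mathrm{III} & U_k\,[\xa C\xa]
 & \xa C\xa\text{ only if $k$ is even} & e\\
\mathrm{IV} & U_{2j}\,\xa C\xb\,\xo\,U_{k-2j-1}
 & k\text{ even} & \kappa\\
\mathrm{V} & \ul\xa\,w'
 & w'\text{ of the form $D\xa$, III, or IV} & \jmath_*\gamma_{w'}
\end{array}
\]
The underlined letters are called {\em single}. So are the two letters
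of the leftmost factor $\xa\xb$ in form IV, and the single letters of
$w'$ in form V. Group the remaining letters $\xa$ into successive
{\em pairs}, and do the same for $\xb$. The letters of a pair need not
be adjacent, but they correspond to two consecutive elements of $P$,
the larger of which is the {\em height} of the pair. Let
$h_1<\dots<h_\ell$ be the heights, with the first $r$ coming from
$\xa$-pairs. For $i>r$, let $\nu_i$ be the number of zeros to the left
of the $i$-th pair, increased by $1$ if this pair lies between the
letters of an $\xa$-pair. Define
\[
\mu_i=\begin{cases}\lceil (n+k-h_i)/2\rceil&\text{if $i\leq r$},\\
\lfloor\nu_i/2\rfloor&\text{if $i>r$},\end{cases}
\qquad\quad
R^w=\prod_{\substack{i<j\\ h_i+h_j>2n}}(1-R_{ij}).
\]
Here Young's raising operator $R_{ij}$ adds $1$ to $\al_i$ and
subtracts $1$ from $\al_j$ in the subscript of
\[
g_\al=\gamma_w\,\xi_{\al_1}\cdots\xi_{\al_r}\,
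p_{\al_{r+1}}\cdots p_{\al_\ell}.
\]
If $r>0$ and $\gamma_w$ is $e$ or $\jmath_*e$, then the product
$\gamma_w\xi_{\al_r}$ is to be read as $\theta_{\al_r}$ or
$\jmath_*\theta_{\al_r}$, respectively. Let $M_w$ be the twist of
$\gamma_w$.

\begin{thm}[Quadratic Giambelli for $\OG$]\label{main}
Let $w$ be a word that does not end in $\xb$. If $w$ is even, then
$X_w$ is $M_w$-orientable, and for a suitable orientation
\[
\wt\tau_w=\bigl(\,2^{-\ell_k(\la)}R^\la\star c_\la\,,\ R^w\,g_\mu\,\bigr)
\quad\text{in }\ \CW^{|\la|}(X,M_w).
\]
In every other case in which $X_w$ is $M$-orientable, we have
$\wt\tau_w=(2^{-\ell_k(\la)}R^\la\star c_\la\,,\,0)$. The classes of the
words ending in $\xb$ are obtained by applying $\iota$.
\end{thm}

The first component is (\ref{bkt}), which we use and do not reprove.
The operator $R^w$ has the same shape as $R^\la$, with pairs of rows in
place of rows and $1-R_{ij}$ in place of the denominators $1+R_{ij}$.
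For example, on $\OG(4,14)$ the Witt components are as follows for two
words of form II:
\begin{align*}
w&=\xo\xo\xb\xb\xo\xa\xa, & \la&=(4,3,2,2), &
R^wg_\mu&=\xi_2p_1-\xi_3,\\
w&=\xo\xo\xo\xa\xb\xb\xa, & \la&=(6,3,3,3), &
R^wg_\mu&=\xi_2p_2-\xi_3p_1 .
\end{align*}
On $\OG(4,16)$, the word $\xo\xb\xb\xo\xa\xb\xo\xo$ has form IV, its
partition is $(7,2,1,1)$, and its Witt component is $\kappa$.

In contrast to type A Grassmannians, the classes of Schubert varieties
do not span the Witt cohomology. On $\OG(4,14)$ the twisted part has
rank $12$, while only six even words have this twist. The special
classes nevertheless generate the ring
$\W(X)=\W^*(X,\cO)\oplus\W^*(X,\det S)$. Put $m'=\lfloor m/2\rfloor$,
$k'=\lfloor k/2\rfloor$, and $\sigma'=\iota^*\sigma$. Let $\cA(s,t)$ be
the set of products $\xi_I\Delta_\zeta$, where
$\xi_I=\prod_{d\in I}\xi_d$ for a subset $I$ of
$\{k'+1,\dots,k'+s\}$, and $\Delta_\zeta=\det(p_{\zeta_i+j-i})$ for a
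partition $\zeta$ with at most $s$ parts, each at most $t$.

\begin{thm}\label{basis}
The following is a $\W(\kk)$-basis of $\W(X)$.
\begin{enumerate}
\item[(a)] If $m$ is odd: $\{1,\sigma,\sigma',\varpi\}\cdot\cA(m',k')$,
where $\varpi=\sigma^2$ for $k$ even and $\varpi=\sigma\sigma'$ for $k$
odd.
\item[(b)] If $m$ is even and $k$ is odd: $\{1,e\}\cdot\cA(m',k')$.
\item[(c)] If $m$ and $k$ are even:
\[
\{1,e\}\cdot\cA(m',k'-1)\ \cup\
\{p_{k'},\sigma,\sigma',\sigma^2,\theta_{k'},\kappa,\kappa\sigma,
\kappa\sigma'\}\cdot\cA(m'-1,k').
\]
\end{enumerate}
\end{thm}

\begin{icor}\label{real}
Let $\kk=\R$. The torsion subgroup of $H^*(X(\R),\Z(M))$ is killed by
$2$, and the quotient by it is $\W^*(X,M)$. Theorems \ref{main} and
\ref{basis} thus give the class of each orientable Schubert variety in
this quotient, and a $\Z$-basis of it.
\end{icor}

Section \ref{witt} collects the facts about characteristic classes that
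we need. In section \ref{complex} we study the cellular complex of $X$
and prove Theorem \ref{structure}, Corollary \ref{real}, and the
vanishing statement of Theorem \ref{main}. This complex is an algebraic
version of the one found by Kocherlakota \cite{Ko} for real flag
manifolds, and the passage from freeness to injectivity follows the
strategy of \cite{W1,HMW}. Section \ref{odd} computes products of the
classes $\xi_d$. The Giambelli formula is proved in section \ref{giam},
using towers of the kind introduced by Kempf and Laksov and adapted to
isotropic subspaces by Kazarian and by Anderson and Fulton (see
\cite{AF}). Section \ref{basissec} proves Theorem \ref{basis}. Odd
orthogonal and symplectic Grassmannians are not treated here.

\section{Characteristic classes in Witt cohomology}\label{witt}

\subsection{}\label{conv}
We use the formalism of \cite{Fa}. On smooth varieties the groups
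$\CW^d$ and $\W^d$, with or without supports, are computed by Gersten
complexes. They have products, pullbacks, and proper pushforwards; the
source of $f_*$ is twisted by the relative canonical bundle $\omega_f$.
They satisfy homotopy invariance, localization, the projection formula,
and base change for transverse squares.

An isomorphism $M\cong M'\otimes N^2$ identifies the groups twisted by
$M$ and $M'$. On a variety with constant units and torsion-free Picard
group, this identification is unique up to a factor $\langle u\rangle$
with $u\in\kk^\times$. We write $x\doteq y$ if $x=\langle u\rangle y$
for some such $u$; note that $-1=\langle-1\rangle$ in $\W(\kk)$.
{\em When such an identity involves variable exponents or subscripts,
the unit is independent of them.} This will be clear in each case,
because these integers enter only through powers of untwisted classes.

Each root element of the special orthogonal group is joined to the
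identity by an affine line, and so acts trivially on $\W(X)$. Hence, up
to a unit, a class constructed from a maximal isotropic coordinate
subspace depends only on the family of that subspace, and $\kappa$ may
be defined using any $v_i$.

\subsection{}
We recall some facts from \cite{An,Le,W1}. A bundle $E$ has an Euler
class of degree $\rk E$ and twist $\det E$. It is multiplicative in
exact sequences, and it vanishes in Witt cohomology if $\rk E$ is odd.
A section of $E$ refines $e(E)$ to a class supported on the zero
scheme, which is the fundamental class wherever the section is
transverse. For $L$ of rank two, put $z(L)=e(L)^2$; this class is
canonically untwisted. The total Pontryagin class $p(E)=\sum p_j(E)$ is
untwisted and multiplicative, and $p_j(E)=0$ for $2j>\rk E$. We choose
signs so that $p(L)=1-z(L)$. Pullback to the bundle of flags in $E$
with quotients of rank two (and one of rank one, if $\rk E$ is odd) is
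injective. Finally, the Witt cohomology of a product of copies of
$B\GL_2$ and $B\GL_1$, summed over all twists, is the polynomial ring
over $\W(\kk)$ in the Euler classes of the rank two bundles.

In the next lemma the base is an iterated flag bundle over a point.

\begin{lemma}\label{typeA}
{\em(a)} If $\rk L=2$, then
$e(L^*\otimes E^*)\doteq\sum_i p_i(E)\,e(L)^{\rk E-2i}$. If $\rk N=1$
and $\rk E$ is even, then $e(N^*\otimes E^*)\doteq e(E)$.

\noindent{\em(b)} Let $\rk E=2r+\varepsilon$ with
$\varepsilon\in\{0,1\}$. Let $f$ be the projection from the bundle of
flags in $E$ with successive quotients $L_1,\dots,L_r$ of rank two and,
if $\varepsilon=1$, one quotient of rank one in any position. Then
\[
f_*\prod_i e(L_i)^{\varepsilon}z(L_i)^{t_i}\doteq
\det\bigl(p_{t_i-r+j}(-E)\bigr)_{1\leq i,j\leq r}.
\]
\end{lemma}

\begin{proof}
(a) Compare \cite{Le}. We may assume that $\rk E\leq2$ and work
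universally. The class $e(L\otimes N)$ is a scalar multiple of $e(L)$,
and we find the scalar by taking $N$ trivial. In particular
$e(L^*)\doteq e(L)$. For $L'$ of rank two we have
$e(L\otimes L')=x\,z(L)+y\,z(L')$ with $x,y\in\W(\kk)$. Taking $L'$
trivial gives $x\doteq1$. Taking $L'=L^*$, where the tensor product has
a nowhere vanishing section, gives $y=-x$.

(b) On the Grassmann bundle $\Gr(2,E)$ we have
\[
z(L)^t=\sum_{i\leq r-1}p_{t-i}(-E)\,p_i(E/L).
\]
The pushforward of $e(L)^\varepsilon p_i(E/L)$ has negative degree if
$i<r-1$. For $i=r-1$ it lies in $\W^0$, which injects into the
corresponding group of the open cell of the base. There $E$ is trivial,
and we are pushing forward $e(L)^{\rk E-2}$, which is the class of a
section. So $e(L)^\varepsilon z(L)^t$ pushes forward to
$p_{t-r+1}(-E)$, up to a unit. This has the form of the Gysin formula
for a projective bundle, and iterating it gives the determinant when
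the rank one quotient is absent or comes last.

Otherwise the flag includes a line $N$ in a quotient $E'$ of $E$ of odd
rank. The product of the $e(L_i)$ following $N$ is $e(E'/N)$, and
$p(E'/N)=p(E')$. The argument above shows that $e(E'/N)$ pushes forward
from $\bP(E')$ to a unit. Using the case $\varepsilon=0$ for $E'/N$, we
obtain the same determinant.
\end{proof}

\section{The Schubert complex}\label{complex}

\subsection{}
Filter $X$ by the dimension of its Schubert cells. By homotopy
invariance, $\W^*(X,M)$ is the cohomology of a complex $(\cK,\partial)$
of free $\W(\kk)$-modules, with one generator $w$ for each word. This
generator is given by a trivialization of
$\omega_{X_w}\otimes\omega_X^{-1}\otimes M$ over the cell. Since $X_w$
is normal, the coefficient of a Schubert divisor in $\partial w$ is
zero if the trivialization has even order along it, and is a form
$\langle u\rangle$ if the order is odd. These divisors are a basis of
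the class group of $X_w$. Thus $X_w$ is $M$-orientable if and only if
$\partial w=0$, and then $w$ represents the Witt component of
$\wt\tau_w$.

Let $\hat w$ be the minimal coset representative for $w$ in the Weyl
group, let $\rho=(n-1,\dots,1,0)$, and let $\chi$ be the weight of
$\omega_X^{-1}\otimes M$. Put $\eta(w)=\hat w(\rho+\chi)$. A Schubert
variety in the full flag variety has canonical sheaf
$\cO(-\text{boundary})\otimes\mathcal L(-\rho)$ \cite[\S3.4]{BK}, and
the one indexed by $\hat w$ maps birationally onto $X_w$. By
Chevalley's formula, the order along the divisor indexed by
$s_\beta\hat w$ is congruent to $1+\langle\eta(w),\beta^\vee\rangle$
modulo $2$. Therefore
\begin{equation}\label{incid}
\text{this divisor occurs in }\partial w
\iff \langle\eta(w),\beta^\vee\rangle\text{ is even}.
\end{equation}
It follows that $\cK$ is a direct sum of subcomplexes, according to the
class of $\eta(w)$ modulo $2\Z^n$. Call such a summand, and its words,
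{\em balanced} if $\langle\eta(w),\al^\vee\rangle$ is odd for all
simple roots $\al$.

\begin{lemma}\label{acyclic}
A summand that is not balanced is acyclic.
\end{lemma}

\begin{proof}
Suppose that $\langle\eta(w),\al^\vee\rangle$ is even. Then
$\hat w^{-1}\al$ is not a simple root of the Levi subgroup, as the
pairing would then be $1$. So $s_\al\hat w$ is again a minimal
representative. The two cells form one orbit of the minimal parabolic
subgroup of $\al$. By (\ref{incid}) they lie in the same summand and
are joined by a unit. Filtering by the dimension of these orbits gives
acyclic quotients.
\end{proof}

If $\chi\notin\Z^n$, which requires $k=1$, then the last two simple
roots give pairings of different parity, and no word is balanced.
Otherwise we may assume, working modulo squares, that
$\chi=(l,\dots,l,0,\dots,0)$ with $m$ entries $l\in\{0,1\}$. As
$\omega_X=(\det S)^{2n-m-1}$, the twist is then $(\det S)^{l+m+1}$. The
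entries of $\eta(w)$ at the $j$-th $\xa$, the $j$-th $\xo$, and the
$j$-th $\xb$ of $w$ are
\begin{equation}\label{entries}
n-j+l,\qquad k-j,\qquad -(k+j-1+l),
\end{equation}
and $w$ is balanced if and only if the entries of $\eta(w)$ alternate
in parity.

\begin{lemma}\label{moves}
If $w$ is balanced, then the words occurring in $\partial w$ are those
obtained by one of the following moves, with $t$ odd:
\begin{align*}
\xo\,\xb^t\xa&\to\xa\,\xb^t\xo, & \xb\,\xa^t\xo&\to\xo\,\xa^t\xb
 &&\text{anywhere in $w$},\\
\xo\,\xb^t\xb&\to\xa\,\xb^t\xo, & \xb\,\xa^t\xo&\to\xo\,\xa^t\xa
 &&\text{at the end of $w$}.
\end{align*}
\end{lemma}

\begin{proof}
Read $\xa,\xo,\xb$ as $1,0,-1$. Then $\dim X_w$ is the number of
positive roots $\epsilon_i\pm\epsilon_j$ that pair negatively with $w$.
Let $n_\xa,n_\xo,n_\xb$ count the letters strictly between positions
$i<j$. The reflection in $\epsilon_i-\epsilon_j$ lowers the dimension
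when it acts on $w_iw_j$ by
\[
\xo\xa\to\xa\xo,\qquad \xb\xo\to\xo\xb,\qquad \xb\xa\to\xa\xb,
\]
and it does so by $1+n_\xa+n_\xo$, by $1+n_\xo+n_\xb$, and by
$1+n_\xa+2n_\xo+n_\xb$, respectively. For $\epsilon_i+\epsilon_j$ the
cases are $\xo\xb\to\xa\xo$, $\xb\xo\to\xo\xa$, and $\xb\xb\to\xa\xa$.
The drops are the same three numbers, plus a positive amount for each
letter after position $j$. We need a drop of $1$, and (\ref{incid})
requires $j-i$ to be even.
\end{proof}

\subsection{}
Fix a balanced summand and read its words from left to right. At each
step, the letters allowed by the parity condition form a set, which we
call the {\em state}. By (\ref{entries}), reading a letter $y$ replaces
the state by the union of its complement with $\{y\}$. The possible
initial states are as follows.
\[
\begin{array}{l|ll}
 & M=\cO & M=\det S\\ \hline
m\text{ even} & \{\xa\},\ \{\xo,\xb\} & \{\xb\},\ \{\xa,\xo\}\\
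m\text{ odd} & \{\xo\},\ \{\xa,\xb\} & \{\xa,\xo,\xb\}
\end{array}
\]
Put $N(s,t)=2^s\binom{s+t}{s}$, the size of the family $\cA(s,t)$.

\begin{prop}\label{free}
The module $\W(X)$ is free, as are its graded pieces. Its rank is
$4N(m',k')$ if $m$ is odd, $2N(m',k')$ if $m$ is even and $k$ is odd,
and $2N(m',k')+4N(m'-1,k')$ if both are even. If $w$ does not end in
$\xb$ and is a cocycle with nonzero class in $\W^*(X,M)$, then $w$ is
even and $M=M_w$ modulo squares.
\end{prop}

\begin{proof}
Suppose first that the initial state has one or three elements. After
a first letter in the former case, the letters come in adjacent equal
pairs. The parity of $m$ forces one last letter $\xa$ or $\xb$. The
words are therefore those of form I or $\xa D\xa$, and their images
under $\iota$. No move applies to them, so $\partial=0$. In the three
cases of the statement, their number is $2N(m',k')$, $0$, and
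$4N(m'-1,k')$.

Now let $m$ be even, with initial state $+=\{\xa,\xo\}$ or
$-=\{\xo,\xb\}$. A word splits into {\em blocks}. These are $\xo$,
$\xa\xa$, $\xa\xb$ in state $+$, and $\xo$, $\xb\xb$, $\xb\xa$ in state
$-$. The blocks $\xa\xa$ and $\xb\xb$ preserve the state, and the
others reverse it. Call a block {\em long} if it has two letters, and
{\em active} if it reverses the state or is the last block. An active
block is {\em marked} if it is a zero read in state $+$, or a long
block read in state $-$.

By Lemma \ref{moves}, a move takes two consecutive active blocks that
are both marked, and replaces them by unmarked ones. One of the two is
a zero and the other is long, and they trade places. A long block at
the end of the word may have either last letter, both before and after
a move. We may therefore fix the number $t$ of active blocks, and the
number of inactive blocks in front of each. Let $\delta$ be the number
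of marked blocks minus the number of unmarked active blocks. Then
$\partial$ lowers $\delta$ by $4$.

Group the active blocks into {\em couples} $(1,2),(3,4),\dots$, leaving
the last one alone if $t$ is odd. All moves that are not inside a
couple carry a zero in the same direction. So the complex has a
filtration whose graded differential consists of the moves inside
couples. The graded complex splits according to the number of zeros in
each couple. If some couple has exactly one zero and does not contain
the last block, then the piece is the cone of an isomorphism, hence
acyclic. In each remaining piece, either the differential vanishes, or
$t$ is even and the last couple has exactly one zero. In the latter
case the piece is a map $\W(\kk)^2\to\W(\kk)$ for initial state $+$,
or $\W(\kk)\to\W(\kk)^2$ for initial state $-$, with unit entries. A
couple with no zeros or two zeros has exactly one marked block. The
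cohomology of the graded complex is thus free, and it is concentrated
in
\begin{equation}\label{deltas}
\delta=\pm1\ \ (t\text{ odd}),\qquad
\delta=0,2\ \ (t\text{ even},\,+),\qquad
\delta=0,-2\ \ (t\text{ even},\,-).
\end{equation}
Since $\partial$ lowers $\delta$ by $4$, the spectral sequence
degenerates. The cohomology of the summand is therefore free. Giving
weight $x$ to a long block and $y$ to a zero, its rank is the
coefficient of $x^{m'}y^k$ in
\[
\Bigl(1-\frac{x^2+y^2}{(1-x)^2}\Bigr)^{-1}
\Bigl(\frac{y+2x}{1-x}+\frac{y^2+2x^2+xy}{(1-x)^2}\Bigr)
=\frac{1+y}{1-2x-y^2}-1,
\]
which is $N(m',k')$.

In the third case of (\ref{deltas}), we claim that a cocycle $w$ ending
in $\xo$ has class zero unless $\delta=0$. The involution $\iota$ acts
on the volume form of such a cell by $-1$ to the number of letters
$\xb$, that is, by $(-1)^{t-k}$. The corresponding eigenspace of
$\iota$ is a subcomplex. Its basis consists of the words ending in
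$\xo$, and one combination $w\pm\iota w$ for each other orbit. The same
filtration applies to this subcomplex, with the map
$\W(\kk)\to\W(\kk)^2$ replaced by an isomorphism. This proves the
claim.

Suppose now that the word $w$ is a cocycle, so that no two consecutive
active blocks are marked. Divide the active blocks into maximal runs of
zeros and of long blocks. Marks alternate within a run, and the two
blocks at a change of run are both unmarked. Hence $1-\delta$ is the
number of changes, plus $1$ if the first active block is unmarked, plus
$1$ if the last is unmarked. If the class of $w$ is nonzero, then
$1-\delta\leq2$, or else $1-\delta=3$, the initial state is $-$, and
$w$ does not end in $\xo$. Writing $\mathtt L$ for a long block, this
leaves the following sequences of active blocks, where $i\geq0$ and
$j\geq1$:
\begin{align*}
+:&\quad \xo^k,\qquad \xo^k\mathtt L^j\ \ (k\text{ even}),\qquad
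\xo^{2i}\mathtt L^{2j-1}\xo^{k-2i}\ \ (k\text{ even},\ 2i<k);\\
-:&\quad \mathtt L^{2i}\xo^k,\qquad
\mathtt L^{2i}\xo^k\mathtt L^j\ \ (k\text{ odd}).
\end{align*}
After restoring the inactive blocks, the first line gives forms III and
IV, and the second gives form II without the initial $\ul\xb$.

Finally, let $m$ be odd, with initial state $\{\xa,\xb\}$. The words
are $\xa w'$ with $w'$ starting in state $+$, and $\xb w'$ with $w'$
starting in state $-$. No move involves the first letter, so the
analysis above applies to each of the two parts. It gives rank
$2N(m',k')$, and the remaining words of forms V and II.
\end{proof}

By (\ref{entries}), a word cannot be balanced for both values of $l$.
The proof therefore also shows that each even word has only one form.

\subsection{Proof of Theorem \ref{structure} and Corollary \ref{real}}
The first two assertions of the theorem have been proved. Let
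$B^d\subset Z^d\subset\cK^d$ be the coboundaries and cocycles, and let
$I\subset\W(\kk)$ be the fundamental ideal. Since $\cK$ is bounded and
has free cohomology, $B^d$ is a direct summand of $\cK^d$.

The filtration by cells computes $\CW^d(X,M)$ from a complex with
coefficients $K_1^{MW}(\kk)$, $\mathrm{GW}(\kk)$, $\W(\kk)$ in degrees
$d-1$, $d$, $d+1$. This complex maps to $\cK$, and also to the
corresponding complex for Milnor $K$-theory, whose differential into
degree $d$ is zero. Now $\mathrm{GW}(\kk)=\Z\times_{\Z/2}\W(\kk)$, and
the image of $K_1^{MW}(\kk)$ in $\W(\kk)$ is $I$. Hence
\begin{equation}\label{CW}
\CW^d(X,M)=\{(x,y)\in\CH^d(X)\times Z^d\mid x\equiv\rk y\bmod 2\}
\,/\,(0\times IB^d).
\end{equation}
The kernel of the map to $\CH^d\times\W^d$ is
$(I\cK^d\cap B^d)/IB^d$, which is zero. Formula (\ref{CW}) also
describes the image. It shows that $\tau_\la$ lifts only if
$\partial w\in I\cK$, that is, only if $\partial w=0$.

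In the same way, $H^d(X,\mathbf I^d(M))=Z^d/IB^d$. For a smooth
cellular variety over $\R$, the real cycle class map identifies this
group with $H^d(X(\R),\Z(M))$, compatibly with products \cite{HWXZ}.
Here $\W(\R)=\Z$ and $I=2\Z$, so the torsion subgroup is $B^d/2B^d$ and
the quotient is $\W^d(X,M)$. \qed

\section{Products of the odd special classes}\label{odd}

\subsection{}
The variety $Y_s$ is an $\OG(m-s,2n-2s)$-bundle over $\Gr(s,F)$. It
lies in the Grassmann bundle $\Gr(s,S)$, with normal bundle of class
$A^*\otimes F^*-\mathrm{Sym}^2A^*$. It follows that
\begin{equation}\label{Ys}
\dim X-\dim Y_s=sk+\tbinom s2,\qquad
\omega_{\pi_s}\equiv(\det A)^{k+s-1}\otimes(\det S)^s
\end{equation}
modulo squares. This shows that the special classes are defined, with
the twists stated in the introduction.

Let $G=\langle v_{n+1},\dots,v_{2n}\rangle$. Over $\Gr(s,F)$, the
orthogonal bundle $\ov V=A^\perp/A$ is the direct sum of the dual
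isotropic subbundles $\ov F=F/A$ and $\ov G=G\cap A^\perp$. Let $L$ be
the tautological bundle on $\OG(t,\ov V)$, where $t\in\{1,2\}$ and
$t<n-s$.

\begin{lemma}\label{compare}
If $n-s$ is even, then $[L\subset\ov F]\doteq[L\subset\ov G]$. If
$t=2$, then $e(L)\,[L\subset\ov F]\doteq e(L)\,[L\subset\ov G]$ for
every $s$.
\end{lemma}

\begin{proof}
For $s>0$, let $Y\to\Gr(s,F)$ parametrize the decompositions of $\ov F$
into planes with area forms, together with one line if $n-s$ is odd.
For $s=0$, let $Y$ be one such decomposition. Base change to $Y$ is
injective on Witt cohomology. Indeed, for $s>0$ it is a composite of a
flag bundle as in \S\ref{witt}, an affine bundle, and complements of
zero sections in line bundles, and the Euler class of a line bundle
vanishes. Moreover $Y$ is then homogeneous under $\SL(F)$ with
connected stabilizer, so it has constant units and torsion-free Picard
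group. It thus suffices to prove the lemma over $Y$.

Let $E\subset\ov F$ be the sum of the planes, and let
$E^*\subset\ov G$ be the dual summand. The bundle $E$ is symplectic, so
$E\oplus E^*\cong E\otimes\kk^2$, where the symmetric form is the
product of two symplectic forms. Hence $\SL_2$ acts on $\ov V$ by
isometries, and a product of elementary matrices carries $E$ to $E^*$.
Homotopy invariance gives $[L\subset E]\doteq[L\subset E^*]$. If $n-s$
is even, then $E=\ov F$ and $E^*=\ov G$. If $n-s$ is odd and $t=2$,
then Lemma \ref{typeA}(a) gives
$[L\subset E]\doteq e(L)[L\subset\ov F]$, and similarly for $E^*$.
\end{proof}

\begin{lemma}\label{restrict}
Let $f_t$ be the projection to $Y_s$ from the variety of triples
$(A,A',\Sigma)$ with $A\subset A'\subset F\cap\Sigma$ and
$\dim A'=s+t$.

\noindent{\em(a)} If $2d-1>k$, or if $n$ and $s$ are even, then
$\pi_s^*\xi_d\doteq f_{2*}\bigl(e(A'/A)^{2d-1-k}\bigr)$.

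\noindent{\em(b)} If $k$ and $m$ are odd and $s$ is even, then
$\pi_s^*\sigma\doteq e(A)\,f_{1*}e(S/A')$.
\end{lemma}

\begin{proof}
By Lemma \ref{compare} with $s=0$, we may define these classes using
$G$ in place of $F$. The fiber product over $X$ of $Y_s$ and
$\{(L,\Sigma)\mid L\subset G\cap\Sigma\}$ is the locus
$\{L\subset\ov G\}$ in the Grassmann bundle $\Gr(t,S/A)$. This locus is
smooth. It has the expected dimension, because the first number in
(\ref{Ys}) does not depend on $m$. So base change applies, and we may
use Lemma \ref{compare} to replace $\ov G$ by $\ov F$. For (b), we
first write $e(S/L)\doteq e(A)\,e(S/(A+L))$.
\end{proof}

Taking $s=1$ and restricting to the fiber over $\langle v_i\rangle$,
for any $i\leq n$, we obtain
\begin{equation}\label{jxi}
\jmath^*\xi_d\doteq\xi_d\quad(2d-1>k),\qquad \jmath^*p_j=p_j ,
\end{equation}
where $\jmath$ may be defined using $v_i$.

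\subsection{}
Let $f$ be the projection to $X$ from the variety of flags
\[
A_1\subset\dots\subset A_r\subset A\subset F\cap\Sigma,\qquad
\dim A_i=2i,\quad \dim A=2r+\varepsilon,
\]
where $\varepsilon\in\{0,1\}$. Put $e_i=e(A_i/A_{i-1})$.

\begin{prop}\label{product}
Assume that $2d_i-1>k$ for $i<r$, and that the exponents below are
nonnegative.
\begin{enumerate}
\item[(a)] If $\varepsilon=0$, then
$f_*\prod e_i^{2d_i-1-k}\doteq\xi_{d_1}\cdots\xi_{d_r}$.
\item[(b)] If $\varepsilon=0$, $m$ is even, and $r>0$, then
\[
f_*\Bigl(e(S/A)\prod e_i^{2d_i-k}\Bigr)\doteq
\xi_{d_1}\cdots\xi_{d_{r-1}}\theta_{d_r}.
\]
\item[(c)] If $\varepsilon=1$ and $k$ is even, then
$f_*\prod e_i^{2d_i-1-k}\doteq\sigma\,\xi_{d_1}\cdots\xi_{d_r}$.
\item[(d)] If $\varepsilon=1$ and $k,m$ are odd, then
$f_*\bigl(e(S/A)\prod e_i^{2d_i-k}\bigr)\doteq
\sigma\,\xi_{d_1}\cdots\xi_{d_r}$.
\end{enumerate}
Moreover, $\xi_d^2=0$, except possibly when $n$ is odd and $2d-1=k$.
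\end{prop}

\begin{proof}
The map $f$ factors through $Y_{2r+\varepsilon}$. By Lemma
\ref{typeA}(b), the left sides change only by a unit if the quotients
of the flag in $A$ are taken in another order. By Lemma
\ref{restrict}(a) and the projection formula, multiplication by $\xi_d$
appends a quotient $L$ of rank two, with the factor $e(L)^{2d-1-k}$. We
obtain (a), (b), and (c) by starting from the definition of
$\xi_{d_r}$, $\theta_{d_r}$, and $\sigma$, respectively. In (b) we use
$e(S/A)\doteq e(A'/A)\,e(S/A')$ at each step. Part (d) follows from (a)
and Lemma \ref{restrict}(b). Finally, the same argument writes
$\xi_d^2$ in terms of a determinant with two equal rows.
\end{proof}

\section{The quadratic Giambelli formula}\label{giam}

\subsection{}
Let $w$ be an even word of one of the forms I--IV. Its pairs and single
letters divide $P$ into {\em groups} of one or two consecutive
elements. Let $J$ be the set of $j$ such that $P_j$ is the largest
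element of its group. We will use the following property, which is seen
by inspection of the forms.
\begin{quote}
$(*)$\quad The letters of a pair are adjacent, or are separated only by
pairs of the other letter whose own letters are adjacent. Separated
$\xa$-pairs occur only in a final factor $\xa C\xa$. Separated
$\xb$-pairs occur only in the factor $\xb C\xb$ of form II and the
factor $\xa C\xb$ of form IV.
\end{quote}

Let $\cF$ be the variety of isotropic flags $(\Sigma_j)_{j\in J}$, with
$\dim\Sigma_j=j$, such that $\Sigma_j\subset F_{P_j}$ whenever
$P_j\leq n$. It is an iterated flag bundle, and $\Sigma=\Sigma_m$
defines a projection $\varphi:\cF\to X$. Let $Z\subset\cF$ be the
subscheme where $\Sigma_j\subset F_{P_j}$ for all $j\in J$.

Each group corresponds to a successive quotient $L$ of the flag. For a
group of letters $\xb$ whose leftmost letter is in position $c+1$, put
$E_L=F_c/\Sigma_i$, where $i\in J$ is maximal with $P_i\leq c$ (and
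$\Sigma_i=0$ if there is no such $i$). The condition imposed by this
group is that the pairing $\Sigma_j\otimes E_L\to\cO$ vanish. The
compatible families of such pairings that vanish on the members of the
flag with $P_i\leq n$ form a vector bundle $\cE$, which is an iterated
extension of the bundles $L^*\otimes E_L^*$. The form on $V$ gives a
section of $\cE$ with zero scheme $Z$.

The scheme $Z$ need not be irreducible. The next two lemmas show that
only one component matters.

\begin{lemma}\label{support}
Every Schubert cell in $\varphi(Z)$, other than the cell of $w$, has
dimension less than $\dim X_w$.
\end{lemma}

\begin{proof}
Let $u$ be the word of a cell in $\varphi(Z)$, with index set $P'$. We
have $P'_j\leq P_j$ for $j\in J$, and hence also for the other index of
any pair with adjacent letters. In particular, $u$ has at least as many
letters $\xa$ as $w$, and at most as many letters $\xb$. If
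$P'_j\leq P_j$ for all $j$, then $X_u\subset X_w\cup X_{\iota w}$ by
\cite[Prop.\ A.2]{BKT}. The lemma then follows, because $\iota w$ has
fewer letters $\xa$ than $w$ if it differs from $w$.

Write $\xa_u(c)$, $\xo_u(c)$, $\xb_u(c)$ for the number of occurrences
of each letter in $u_1\cdots u_c$. The inequalities $P'_j\leq P_j$, for
all $j$, are equivalent to
\[
\phi(c):=\xa_u(c)-\xa_w(c)\geq0\quad\text{and}\quad
\xb_u(c)\leq\xb_w(c)\qquad\text{for all $c$}.
\]
By $(*)$, the first can fail only inside a final $\xa C\xa$, and the
second only inside $\xb C\xb$ or $\xa C\xb$. Inside $\xb C\xb$ we have
$\xo_w(c)=0$, so $\xb_u(c)\leq c-\xa_u(c)\leq\xb_w(c)$. Inside
$\xa C\xa$ we have $\xo_w(c)=k$, so
$\xa_u(c)\geq c-k-\xb_u(c)\geq\xa_w(c)$. This settles forms I--III.

In form IV we have $\phi\geq0$ everywhere. Let $c_0$ be the position of
the single $\xa$. The single $\xb$ gives $\xb_u(c_0)\leq\xb_w(c_0)$. If
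$\phi(c_0)=0$, then $\xo_u(c_0)\geq\xo_w(c_0)$. In that case
$\xo_u(c)\geq\xo_w(c)$ for $c\geq c_0$ inside $\xa C\xb$, whence
$\xb_u(c)\leq\xb_w(c)$, and we are done.

Assume that $\phi(c_0)>0$. Define the {\em loss} of the $i$-th $\xb$ of
$w$ to be the number of zeros to its left, minus the corresponding
number for the $i$-th $\xb$ of $u$. The latter is taken to be $k$ if
$u$ has no such letter. The description of $\la$ gives
\[
\codim X_u-\codim X_w=\sum_{c=1}^{n-1}\phi(c)-(\text{sum of the losses}).
\]
Suppose that a group of letters $\xb$ begins in position $c+1$. Then
$\xb_u(c)\leq\xb_w(c)$, so $\xo_u(c)\geq\xo_w(c)-\phi(c)$, and each
letter of the group has loss at most $\phi(c)$. The single $\xb$ thus
has loss at most $\phi(c_0)$. A pair has total loss at most
$2\phi(c)\leq\phi(c)+\phi(c+1)$, since $w_{c+1}=\xb$. The arguments of
$\phi$ used in these bounds are all distinct, and none of them equals
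$c_0-1$. Since $w_{c_0}=\xa$, we have $\phi(c_0-1)\geq\phi(c_0)>0$.
Therefore $\codim X_u>\codim X_w$.
\end{proof}

\begin{lemma}\label{generic}
Over the cell of $w$, the section of $\cE$ is transverse, and $Z$ maps
isomorphically onto the cell.
\end{lemma}

\begin{proof}
We first check that $\dim\cF-\rk\cE=\dim X_w$. By (\ref{Ys}), the
number $\dim X-\dim\cF+\rk\cE$ is a sum over the groups. An $\xa$-pair
of height $h$ contributes $2(n+k-h)+1$, a $\xb$-pair contributes
$2\nu_i$, and a single letter contributes its part of $\la$. If an
$\xa$-pair is separated by $2t$ letters $\xb$, then its contribution is
$2t$ less than the sum of its parts, while each of those letters
contributes $1$ more than its part. So the total is $|\la|$.

Over a point $\Sigma$ of the cell, the only flag in $Z$ is
$\Sigma_j=\Sigma\cap F_{P_j}$. By Borel equivariance, it remains to
show that the tangent space of $Z$ at the coordinate flag injects into
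that of the cell. It injects into $T_\Sigma X$, and its image is
spanned by root vectors that send each $\Sigma_j$ into
$F_{P_j}+\Sigma$. A root vector that is not tangent to the cell sends
$v_i$ to $v_{i'}$, where $i\in P$, $i'\notin P$, and $i'>i$. If it lies
in the image, then $i'$ is between the two elements of a separated pair
containing $i$. By $(*)$, the index $2n+1-i'$ then belongs to a pair of
$P$ with adjacent letters. The root vector also sends $v_{2n+1-i'}$ to
$-v_{2n+1-i}$. The index $2n+1-i$ is larger than $2n+1-i'$ and is not
in $P$, so it exceeds the height of that pair. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{structure}, formula (\ref{bkt}), and Proposition
\ref{free}, it suffices to show that each even word $w$ is a cocycle
whose class is $R^wg_\mu$, up to a unit. Form V follows from the case
of $w'$, by (\ref{jxi}) and the projection formula, since
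$X_{\xa w'}=\jmath(X_{w'})$. So let $w$ have one of the forms I--IV.

The computation below will show that $\varphi_*e(\cE)$ is defined in
$\W^{|\la|}(X,M_w)$. This class is represented by a Gersten cocycle
supported on $\varphi(Z)$. By Lemma \ref{support}, the cocycle is
concentrated at the generic point of $X_w$. By Lemma \ref{generic}, it
restricts to a fundamental class of the cell. Hence $w$ is a cocycle,
and its class is $\varphi_*e(\cE)$ up to a unit.

Let $L_i$ be the quotient belonging to the $i$-th pair, and put
$z_i=z(L_i)$. Let $A$ be the largest $\Sigma_j$ with $P_j\leq n$, or
$0$ if there is none. Factor $\varphi$ as $\cF\to\cY\to X$, where the
first map forgets the flag in $S/A$.

\medskip\noindent{\em Step 1: the letters $\xb$.}
For $j>r$, the bundle $E_j=E_{L_j}$ has total Pontryagin class
\[
p(E_j)=\prod_{i\leq r,\ h_i+h_j\leq 2n}(1-z_i)^{-1}.
\]
Its rank is $\nu_j+2(\ell-j)$, plus $1$ if a single $\xb$ lies to the
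left of the pair. The integer $\nu_j$ is odd in the forms $\xo D\xa$
and III, and to the left of the single letters in form IV. It is even
in all other cases. Therefore $\rk E_j=2(\mu_j+\ell-j)+\varepsilon$,
where $\varepsilon=0$ for the form $D\xa$ and for form II with $m$
even, and $\varepsilon=1$ otherwise. Lemma \ref{typeA}(a) gives
\[
e(L_j^*\otimes E_j^*)\doteq
e(L_j)^\varepsilon\sum_t p_t(E_j)\,z_j^{\mu_j+\ell-j-t}.
\]
We now apply Lemma \ref{typeA}(b) to $S/A$. In the forms $\xo D\xa$ and
III there is no single $\xb$, and we first take out the factor
$\prod_{j>r}e(L_j)\doteq e(S/A)$. A single $\xb$ in position $1$
imposes no condition. The single $\xb$ of form IV contributes $e(E)$,
where $E$ is its bundle $E_L$, which has even rank. So $e(\cE)$ pushes
forward to $\cY$ as a unit times
\[
\psi\cdot\det\bigl(p_{\mu_j+j'-j}(E_j-S/A)\bigr)_{r<j,j'\leq\ell},
\]
where $\psi=e(S/A)$ in the forms $\xo D\xa$ and III, $\psi=e(E)$ in
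form IV, and $\psi=1$ otherwise. We have
\[
p(E_j-S/A)=p(Q)\prod_{i\leq r,\ h_i+h_j>2n}(1-z_i).
\]
By the Vandermonde identity, the determinant is therefore obtained by
applying $R^w$, at $\al=\mu$, to the monomials
\begin{equation}\label{mono}
z_1^{\al_1-\mu_1}\cdots z_r^{\al_r-\mu_r}\,
p_{\al_{r+1}}\cdots p_{\al_\ell}.
\end{equation}
Note that $R^w$ never lowers $\al_1,\dots,\al_r$.

\medskip\noindent{\em Step 2: the letters $\xa$, in forms I--III.}
The variety $\cY$ is cut out transversely, in the flag variety of
Proposition \ref{product}, by the successive vanishing of the maps
$L_i\to F/F_{h_i}$. Its class there is $\prod_{i\leq r}e_i^{n-h_i}$.
The integers $n+k-h_i$ are even in the forms $\xo D\xa$ and III, and
odd in the others. After multiplying by (\ref{mono}), the exponent of
$e_i$ is thus $2\al_i-k$ when $\psi=e(S/A)$, and $2\al_i-1-k$ when
$\psi=1$. For $i<r$ we have $h_i\leq n-2$, so that $2\al_i-1>k$.
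Proposition \ref{product} now shows that $\psi$ times (\ref{mono})
pushes forward to $g_\al$, up to a unit independent of $\al$.

\medskip\noindent{\em Step 3: the letters $\xa$, in form IV.}
Let $c_0=P_j$ be the position of the single $\xa$, so that
$E=F_{c_0}/\Sigma_j$. Here $n$ and $k$ are even, while $c_0$ and
$s=\rk A$ are odd. The $\xa$-pairs have even height to the left of
$c_0$, and odd height to the right. In the canonical bundle of the
tower of flags $\Sigma_i\subset F_{P_i}\subset F$, the exponent of
$\det L$ is congruent to $P_i+s+\rk L$, where $L$ is the last quotient
of $\Sigma_i$. Together with (\ref{Ys}), this shows that
$\omega_{\cY/X}\equiv\det E\otimes\det S$ modulo squares. So the
pushforward is defined and has twist $M_w$.

The vector $v_{c_0}$ gives a section of $E$, which is transverse since
$\Sigma_{j-1}\subset F_{c_0-1}$. Its zero locus is a variety of the
kind considered in Step 2, for the space
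$v_{c_0}^\perp/\langle v_{c_0}\rangle$. In passing to this space, $n$
and the heights to the right of $c_0$ decrease by $1$, so the exponents
become $2\al_i-1-k$. By Proposition \ref{product}(a) and (\ref{jxi}),
$\psi$ times (\ref{mono}) pushes forward to
$\kappa\,\xi_{\al_1}\cdots\xi_{\al_r}p_{\al_{r+1}}\cdots p_{\al_\ell}
=g_\al$, up to a unit independent of $\al$.

\medskip
In all cases $\varphi_*e(\cE)\doteq R^wg_\mu$, and the unit can be
absorbed in the orientation of $X_w$. \qed

\section{A basis of Witt cohomology}\label{basissec}

\subsection{}
We need a few relations among the special classes.

\begin{lemma}\label{rels}
We have $p_j=0$ for $j>k'$. Each $\xi_d$ is a combination of
$\xi_{k'+1},\dots,\xi_{k'+m'}$ whose coefficients are polynomials in
the $p_j$. If $m$ and $k$ are even, then the products $e\,p_{k'}$,
$e\sigma$, $e\sigma'$, $e\kappa$, $\kappa^2$, and $\kappa\theta_{k'}$
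vanish.
\end{lemma}

\begin{proof}
We may assume that $m\geq2$. On $\OG(2,2n)$, the class $e^{n-1}$ is
supported on the planes contained in $F_{n+1}$. The cells of
codimension $2n-2$ in this locus have the words $\xo^{n-3}\xa\xo\xa$
and $\xo^{n-3}\xa\xo\xb$. These are not balanced, so $e^{n-1}=0$ by
Lemma \ref{acyclic}. Hence $e(L)^{n-1}=0$ on the Grassmann bundle
$\Gr(2,S)$ over $X$. Up to units, $p_j$ is the pushforward of
$e(L)^{2j+m-2}$, and $e\,p_{k'}$ is that of $e(L)^{n-1}e(S/L)$ when $m$
and $k$ are even. This gives the two relations involving $p_j$. The
identity $\sum_ip_i(S)z(L)^{m'-i}=p_{m'}(S/L)=0$ gives a recursion for
the $\xi_d$.

The Euler class of a bundle with a line subbundle is zero. This applies
to $S$ on $Y_1$ and on the image of $\jmath$, so
$e\sigma=e\sigma'=e\kappa=0$. The normal bundle of $\jmath$ has odd
rank $n+k-1$, so $\kappa^2=0$. Finally, as $n$ is even, we may define
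$\theta_{k'}$ using planes $L\subset G$ and restrict it along $\jmath$
as in Lemma \ref{restrict}. Then $S/L$ contains the line $F_1$, so
$\jmath^*\theta_{k'}=0$.
\end{proof}

Since also $p_j(S)=0$ for $j>m'$, the polynomials in the $p_j$ are
spanned by the $\Delta_\zeta$ with $\zeta$ inside the $m'\times k'$
rectangle.

\subsection{Proof of Theorem \ref{basis}}
Let $\int$ denote the degree map on $\W^{\dim X}(X,\omega_X)$, extended
by zero to $\W(X)$. By Proposition \ref{free}, each proposed basis has
the right number of elements. So it suffices to show that its Gram
matrix for the pairing $\int xy$ is invertible.

Put $\xi_{[s]}=\xi_{k'+1}\cdots\xi_{k'+s}$. By Lemma \ref{typeA}, or by
\cite{W2}, the degree of a polynomial in the $p_j$ on $\Gr(2s,2s+2t)$
agrees, up to a fixed unit, with the classical degree of the same
polynomial in the $c_j(Q)$ on $\Gr(s,s+t)$. Say that a class $x$ has
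{\em type $(s,t)$} if $\int x\,\xi_{[s]}\,y$ is this degree for every
polynomial $y$ in the $p_j$, up to a fixed unit.

If $x$ has type $(s,t)$ and all the $\xi_d^2$ vanish, then the matrix
$(\int xyy')$, for $y,y'\in\cA(s,t)$, is invertible. Indeed, the block
indexed by two subsets $I,I'$ vanishes unless they are disjoint. For
complementary subsets it is invertible by Poincar\'e duality on
$\Gr(s,s+t)$.

\medskip\noindent(a) Here all the $\xi_d^2$ vanish. By Proposition
\ref{product}(c),(d) and Lemma \ref{typeA}(b), the product
$\sigma\xi_{[m']}$ is the class of $\Gr(m,F)$, up to a unit. The
classes $\sigma$ and $\sigma'$ may be defined, in some order, using $G$
and $\iota G$. The one defined by $G$ restricts to zero on $\Gr(m,F)$.
The other restricts, by transverse base change, to the class of
$\{v_n\in\Sigma\}=\Gr(m-1,n-1)$, multiplied by the Euler class of the
tautological bundle if $k$ is odd. In both cases this is the class of
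$\Gr(2m',2m'+2k')$.

Now $G$ is in the family of $F$ exactly when $k$ is odd. So if $k$ is
even, then $\sigma^2$ and $\sigma'^2$ have type $(m',k')$, and
$\sigma\sigma'\xi_{[m']}=0$. If $k$ is odd, then the squares and the
mixed product exchange roles. Moreover, by Lemma \ref{rels},
\begin{equation}\label{low}
\int xy=0\quad\text{for $x\in\{1,\sigma,\sigma'\}$ and every polynomial
$y$ in the $p_j$ and $\xi_d$},
\end{equation}
because $y$ is a combination of elements of $\cA(m',k')$, and the
degree of $xy$ is then less than $\dim X$. As above, the Gram matrix is
block triangular with respect to the subsets $I$. By (\ref{low}), each
block for complementary subsets is in turn triangular with respect to
$\{1\},\{\sigma,\sigma'\},\{\varpi\}$, with invertible blocks on the
antidiagonal. The same argument shows that the pairing between
$\{1,\sigma,\sigma'\}\cdot\cA(m',k')$ and
$\{\sigma,\sigma',\varpi\}\cdot\cA(m',k')$ is invertible.

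\medskip\noindent(b) The bundle $\omega_X$ is not a square, so we need
only consider the matrix $(\int e\,yy')$. By Proposition
\ref{product}(b), $e\,\xi_{[m']}$ is the class of $\Gr(m,F_{n-1})$ up
to a unit, so $e$ has type $(m',k')$. We know that $\xi_d^2=0$ for
$d>k'+1$. A nonzero block therefore has $I\cap I'\subset\{k'+1\}$.
Since polynomials in the $p_j$ vanish above degree $4m'k'$, it also has
$\deg\xi_I+\deg\xi_{I'}\geq\deg\xi_{[m']}$. These two conditions force
$I'$ to contain the complement of $I$. The matrix is again block
triangular and invertible.

\medskip\noindent(c) All the $\xi_d^2$ vanish. Write
$\cA_1=\cA(m',k'-1)$ and $\cA_2=\cA(m'-1,k')$, and divide the family
into
\begin{align*}
\cB&=\cA_1\,\cup\,p_{k'}\cA_2\,\cup\,\{\sigma,\sigma',\sigma^2\}\cA_2,\\
\cB'&=e\cA_1\,\cup\,\theta_{k'}\cA_2\,\cup\,
\kappa\{1,\sigma,\sigma'\}\cA_2 .
\end{align*}
The pairing vanishes on $\cB'\times\cB'$. Indeed, the products that
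involve $\kappa$ are zero by Lemma \ref{rels}, and the others are
untwisted, while $\omega_X$ is not a square. It remains to consider
$\cB'\times\cB$.

By Proposition \ref{product}(b), the products $e\,\xi_{[m']}$ and
$\theta_{k'}\xi_{[m'-1]}$ are, up to units, the classes of
$\Gr(m,F_{n-2})$ and $\Gr(m,F)$. So $e$ has type $(m',k'-1)$, and
$\theta_{k'}p_{k'}$ has type $(m'-1,k')$. The first two diagonal blocks
are thus invertible. The third is computed on $\OG(m-1,2n-2)$. By
(\ref{jxi}) and the base change argument of Lemma \ref{restrict}, the
map $\jmath^*$ preserves the $p_j$, the $\xi_d$, and the set
$\{\sigma,\sigma'\}$, up to units. So the third block is invertible by
the last sentence of (a). Finally, $e\cA_1$ pairs nontrivially only
with $\cA_1$, by Lemma \ref{rels}, and the third part of $\cB'$ only
with the third part of $\cB$, by (\ref{low}). The matrix is therefore
invertible. \qed

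\begin{example}
Let $m$ be even and let $k\geq3$ be odd. By Theorem \ref{main}, the
Schubert varieties with partitions $(1^m)$, $(2d,2d-1)$, and $(2,2)$
have Witt classes $e$, $\xi_d$, and $p_1$. Consider the Schubert
problem given by $(1^m)$, by $(2d,2d-1)$ for $k'<d\leq k'+m'$, and by
$m'k'$ copies of $(2,2)$. Since $e$ has type $(m',k')$, the Witt degree
of this problem is a unit times the number of standard Young tableaux
of shape $m'\times k'$. For general real flags, the problem therefore
has at least this many real solutions.
\end{example}

\end{document}
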